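# A short case-free proof of the De Concini–Papi–Procesi freeness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a simple complex Lie algebra of rank $r$. De Concini, Papi and Procesi proved that $(\bigwedge\mathfrak g\otimes\mathfrak g)^{\mathfrak g}$ is free, with an explicit basis of $2r$ elements, over the algebra generated by all primitive invariants except the highest. We give a short proof from textbook facts. It needs neither the transgression theorem nor Kostant's results on $\bigwedge\mathfrak g$, and it treats all types at once. The same argument applies to the little adjoint representation.

## 1. Introduction

Let $\mathfrak g$ be a simple complex Lie algebra of dimension $n$ and rank $r$. Identify $\mathfrak g$ with $\mathfrak g^*$ by the Killing form $(\,,)$, and let $x_1,\dots,x_n$ be an orthonormal basis. Put
$$\Lambda=\textstyle\bigwedge\mathfrak g,\qquad \Gamma=\Lambda^{\mathfrak g},\qquad A=(\Lambda\otimes\mathfrak g)^{\mathfrak g}.$$
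For $x\in\mathfrak g$, let $\theta(x)$ and $\iota(x)$ be the adjoint action and the contraction on $\Lambda$. The Koszul differentials are
$$\delta=\tfrac12\sum_a x_a\wedge\theta(x_a),\qquad \partial=\tfrac12\sum_a\theta(x_a)\iota(x_a).$$
The operators $\delta,\partial$ and the algebra $\Gamma$ act on $A$ through the first factor.

Classically, $\Gamma$ is an exterior algebra on primitive generators of degrees $2m_i+1$, where $m_1\le\dots\le m_r$ are the exponents of $\mathfrak g$.

**Theorem.** *Let $P_1,\dots,P_r$ be any homogeneous generators of $\Gamma$, ordered by degree, and let $\Gamma'=\bigwedge(P_1,\dots,P_{r-1})$. Then $A$ is a free $\Gamma'$-module with basis*
$$f_i=\frac1{\deg P_i}\sum_a\iota(x_a)P_i\otimes x_a,\qquad u_i=2\,\partial f_i\qquad(1\le i\le r).$$

For primitive $P_i$ this is exactly the main theorem of De Concini, Papi and Procesi [DPP, Theorem 1.1]. Their supplementary results, on structure constants and on multiplication by $P_r$, are neither used nor reproved here.

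### Previous work

Kostant [K2] proved that $\dim A=r2^r$; see also Reeder [R]. Bazlov [B] used Macdonald polynomials to prove Joseph's conjectured formula for the Poincaré polynomial of $A$,
$$(1+q^{-1})\prod_{i<r}(1+q^{2m_i+1})\sum_i q^{2m_i}.$$
The Theorem implies both results.

The proof in [DPP] starts from Kostant's dimension formula and the Cartan–Chevalley transgression theorem. It identifies $f_i$ in terms of invariant polynomials using [K2, Theorem 73]. It then computes a $\Gamma$-valued pairing between the $f_i$ and the $u_j$, by comparing the $u_j$ with a second family of covariants. Nondegeneracy comes from leading terms of invariants in an eigenbasis of a Coxeter element. Type $D_{2k}$, which has a repeated exponent, is handled by a separate explicit calculation.

Reiner and Shepler [RS] and De Concini and Papi [DP] proved analogues for reflection groups. As noted in [RS], the Theorem follows from these analogues and a comparison isomorphism in [DP]. That isomorphism is constructed from the basis of [DPP], so this route is not independent. We know of no other proof for general $\mathfrak g$.

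### What is new

We first prove that the closed elements of $A$ form a free module, and only afterwards identify a basis. Three short arguments replace the machinery above.

1. **A sum of squares replaces the transgression theorem** (Lemma 2). All we need is that one product of invariants is nonzero. Primitivity plays no role.
2. **One scalar functional replaces the $\Gamma$-valued pairing** (Lemma 3). It is well defined by a single integration by parts. Repeated exponents need no special treatment.
3. **Nakayama's lemma replaces Kostant's formula for $f_i$** (Step 4). This is also why the $P_i$ may be arbitrary homogeneous generators.

From [DPP] we keep the plan of combining independence with a dimension count, the use of $\delta$ to halve the problem, and multiplication into the top degree of $\Gamma'$. We also keep the idea that scalar products of gradients detect the highest invariant polynomial. That idea goes back to the theory of flat generators [SYS]; see also [RS]. Lemma 1 is the easy half of the Kostant–Reeder count.

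## 2. Textbook facts

Fix a Cartan subalgebra $\mathfrak h$ and a set of $N$ positive roots, so that $n=2N+r$. Let $\pi=\prod_{\alpha>0}\alpha$, and let $\eta$ span $\bigwedge^r\mathfrak h$.

Regard $S=S(\mathfrak g)$ as the algebra of polynomial functions on $\mathfrak g$. Write $D_a=\partial/\partial x_a$ and $\nabla\psi=\sum_aD_a\psi\otimes x_a$. A subscript $+$ on a graded algebra denotes its ideal of positive degree.

Besides basic structure theory, we use the following four facts.

* **(F1)** [Kz] The operator $\delta$ is a $\mathfrak g$-equivariant odd derivation, $\delta^2=0$, and $\delta\iota(x)+\iota(x)\delta=\theta(x)$.
* **(F2)** [H1, §23; H2, §§3.5, 3.13] $S^{\mathfrak g}$ is a polynomial algebra on homogeneous generators $\psi_1,\dots,\psi_r$ of degrees $m_i+1$. The Jacobian of their restrictions to $\mathfrak h$ is a nonzero multiple of $\pi$.
* **(F3)** [H2, §§3.16–3.19] Let $h$ be the Coxeter number. Then $m_1=1$ and $m_i+m_{r+1-i}=h$. A Coxeter element has an eigenvector $v\in\mathfrak h$ with eigenvalue $\zeta$ of order $h$ and with $\pi(v)\neq0$.
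* **(F4)** [H1, §24] By Weyl's formula, the irreducible module $V_\rho$, where $\rho=\frac12\sum_{\alpha>0}\alpha$, has character $\prod_{\alpha>0}(e^{\alpha/2}+e^{-\alpha/2})$.

We record their immediate consequences.

**The differential.** Let $\int\beta$ denote the coefficient of $x_1\wedge\dots\wedge x_n$ in $\beta\in\Lambda$. Then
$$\delta\,\Gamma=0,\qquad \int\delta\beta=0\quad(\beta\in\Lambda).\tag{1}$$
The first identity is clear from the definition of $\delta$. The second holds because $x_a\wedge\theta(x_a)\beta=\theta(x_a)(x_a\wedge\beta)$ and $\mathfrak g$ acts trivially on $\bigwedge^n\mathfrak g$.

By (F1), $\delta\partial+\partial\delta=\frac12\sum_a\theta(x_a)^2$. The Casimir operator equals $1$ on the adjoint representation, so
$$\delta\partial+\partial\delta=\tfrac12\quad\text{on }A.\tag{2}$$
Put $Z=\ker(\delta|_A)$. By (2) we have $\delta A=Z$, and hence $\dim A=2\dim Z$.

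**The gradients.** For $y\in\mathfrak h$, the vector $\nabla\psi_i(y)$ commutes with $\mathfrak h$ by equivariance. It therefore lies in $\mathfrak h$ and is the gradient of $\psi_i|_{\mathfrak h}$. After rescaling $\eta$, (F2) gives
$$\nabla\psi_1(y)\wedge\dots\wedge\nabla\psi_r(y)=\pi(y)\,\eta\qquad(y\in\mathfrak h).\tag{3}$$

The quadratic invariant is unique up to a scalar, so $m_i>1$ for $i>1$. By (F3), $m_i<m_r=h-1$ for $i<r$. Since $\psi_i(v)=\psi_i(\zeta v)=\zeta^{m_i+1}\psi_i(v)$ and $\pi(v)\ne0$, we obtain
$$\psi_1(v)=\dots=\psi_{r-1}(v)=0,\qquad \nabla\psi_1(v),\dots,\nabla\psi_r(v)\text{ is a basis of }\mathfrak h.\tag{4}$$

## 3. Proof of the Theorem

We let $\Gamma$ act on the right, so that $\delta$ is $\Gamma$-linear on $A$. On homogeneous elements the left and right actions differ only by signs, so the choice does not affect the Theorem.

The Theorem is also independent of the orthonormal basis. We choose the $x_a$ in $\sqrt{-1}\,\mathfrak k$, where $\mathfrak k$ is a compact real form. The structure constants are then purely imaginary.

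### Step 1. An upper bound

**Lemma 1.** *Let $V$ be a finite-dimensional $\mathfrak g$-module with zero weight space $V_0$. Then $\dim(\Lambda\otimes V)^{\mathfrak g}\le2^r\dim V_0$. In particular, $\dim\Gamma\le2^r$ and $\dim Z\le r2^{r-1}$.*

*Proof.* The character of $\Lambda$ is $2^r\prod_{\alpha>0}(1+e^\alpha)(1+e^{-\alpha})$. By (F4), $\Lambda\cong\Lambda^*$ is a sum of $2^r$ copies of $V_\rho\otimes V_\rho$.

Let $\xi_+$ and $\xi_-$ be highest and lowest weight vectors of $V_\rho$. The vector $\xi_+\otimes\xi_-$ has weight zero. It generates $V_\rho\otimes V_\rho$: raising operators produce $\xi_+\otimes V_\rho$, and lowering operators then produce everything. So a homomorphism $V_\rho\otimes V_\rho\to V$ is determined by one vector of $V_0$. ∎

### Step 2. Generators of $\Gamma$

The elements $\delta x$, for $x\in\mathfrak g$, have degree two and so are central in $\Lambda$. Hence $x\mapsto\delta x$ extends to an equivariant algebra homomorphism $s:S\to\Lambda$, and $\delta\circ s=0$. Define
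$$g_i=\sum_a s(D_a\psi_i)\otimes x_a\in Z,\qquad T_i=\sum_a s(D_a\psi_i)\wedge x_a\in\Gamma.$$
The formula for $T_i$ is Chevalley's transgression formula, but we use no theorem about it. Note that $\deg T_i=2m_i+1$. Euler's identity gives $\delta T_i=(m_i+1)s(\psi_i)$, so by (1),
$$s(\psi_i)=0\qquad(1\le i\le r).\tag{5}$$

**Lemma 2.** $\int T_1\wedge\dots\wedge T_r\neq0$.

*Proof.* Define an equivariant polynomial map $K:\mathfrak g\to\bigwedge^r\mathfrak g$ by
$$(K(y),\beta)=\int(\delta y)^N\wedge\beta\qquad\big(\beta\in\textstyle\bigwedge^r\mathfrak g\big).$$
Choose root vectors with $(e_\alpha,e_{-\alpha})=1$. For $y\in\mathfrak h$ we have
$$\delta y=\sum_{\alpha>0}\alpha(y)\,e_\alpha\wedge e_{-\alpha},\qquad(\delta y)^N=N!\,\pi(y)\prod_{\alpha>0}(e_\alpha\wedge e_{-\alpha}).$$
Thus $K(y)=\kappa\,\pi(y)\,\eta$ on $\mathfrak h$, for a constant $\kappa\ne0$. The conjugates of $\mathfrak h$ are dense in $\mathfrak g$, so (3) and equivariance give
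$$K=\kappa\,\nabla\psi_1\wedge\dots\wedge\nabla\psi_r\quad\text{in }S\otimes\Lambda.\tag{6}$$
(This identity is due to Kostant; see [K1, KW].)

Let $x_I$ run over the orthonormal monomial basis of $\bigwedge^r\mathfrak g$, and let $\mathbf a$ run over $\{1,\dots,n\}^N$. Expanding $(\delta y)^N$ gives
$$K=\sum_{\mathbf a,I}w_{\mathbf a,I}\;x_{a_1}\cdots x_{a_N}\otimes x_I,\qquad w_{\mathbf a,I}=\int\delta x_{a_1}\wedge\dots\wedge\delta x_{a_N}\wedge x_I.$$
Apply the algebra homomorphism $p\otimes\beta\mapsto s(p)\wedge\beta$ to (6), and then apply $\int$. The result is
$$\sum_{\mathbf a,I}w_{\mathbf a,I}^2=\kappa\int T_1\wedge\dots\wedge T_r.$$
Every $w_{\mathbf a,I}$ lies in $(\sqrt{-1})^N\mathbb R$, and they are not all zero because $K\ne0$. So the left side is nonzero. ∎

The $T_i$ are odd and have nonzero product. Their $2^r$ square-free monomials are therefore linearly independent: multiply a supposed relation by the monomial complementary to a shortest one occurring in it. By Lemma 1, $\Gamma=\bigwedge(T_1,\dots,T_r)$.

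Both the $P_i$ and the $T_i$ give homogeneous bases of $\Gamma_+/\Gamma_+^2$, so $\deg P_i=2m_i+1$. Since $m_i<m_r$ for $i<r$, the algebra $\Gamma'$ is the one generated by all invariants of degree less than $2m_r+1$. Hence
$$\Gamma'=\textstyle\bigwedge(T_1,\dots,T_{r-1}).$$

### Step 3. The module $Z$ is free

**Lemma 3.** *The elements $g_1,\dots,g_r$ form a basis of $Z$ over $\Gamma'$.*

*Proof.* By Lemma 1 it suffices to prove independence. Put $\omega=T_1\wedge\dots\wedge T_{r-1}$, with $\omega=1$ if $r=1$.

*A functional.* For $k\ge1$ and $y_1,\dots,y_k\in\mathfrak g$, set
$$\lambda(y_1y_2\cdots y_k)=\int\omega\wedge y_1\wedge\delta y_2\wedge\dots\wedge\delta y_k.$$
The right side is clearly symmetric in $y_2,\dots,y_k$. It is also symmetric in $y_1,y_2$, by (1) applied to $\beta=\omega\wedge y_1\wedge y_2\wedge\delta y_3\wedge\dots\wedge\delta y_k$. So $\lambda$ is a well-defined linear functional on $S_+$, and
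$$\lambda(py)=\int\omega\wedge s(p)\wedge y\qquad(p\in S,\ y\in\mathfrak g).$$
In particular,
$$\omega\wedge s(p)=0\quad\Longrightarrow\quad\lambda(pS_+)=0.\tag{7}$$

By (5) and (7), $\lambda$ kills every product of two or more of the $\psi_i$. By Euler's identity, $(m_i+1)\lambda(\psi_i)=\int\omega\wedge T_i$. This is zero for $i<r$, and nonzero for $i=r$ by Lemma 2. Therefore:

$(*)$ *Among the nonconstant monomials in $\psi_1,\dots,\psi_r$, the functional $\lambda$ is nonzero exactly on $\psi_r$.*

*Independence.* Suppose the $g_i$ satisfy a nontrivial relation over $\Gamma'$. Expand its coefficients in monomials in $T_1,\dots,T_{r-1}$, and multiply by the monomial complementary to a shortest one that occurs. This gives $(\sum_ic_ig_i)\,\omega=0$ with scalars $c_i$ not all zero. For $\psi=\sum_ic_i\psi_i$, this says
$$\omega\wedge s(D_a\psi)=0\quad\text{for all }a.$$
By (7), $\lambda$ then kills each of the invariants
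$$\chi_j=(\nabla\psi,\nabla\psi_j)=\sum_aD_a\psi\cdot D_a\psi_j\in S_+^{\mathfrak g}.$$

Write $\chi_j$ as a polynomial in $\psi_1,\dots,\psi_r$. The monomial $\psi_r$ does not occur, by $(*)$. No higher power of $\psi_r$ occurs, because $\deg\chi_j\le2m_r<2\deg\psi_r$. So every monomial in $\chi_j$ contains some $\psi_i$ with $i<r$, and (4) gives
$$(\nabla\psi(v),\nabla\psi_j(v))=\chi_j(v)=0\qquad(1\le j\le r).$$
The vectors $\nabla\psi_j(v)$ form a basis of $\mathfrak h$, on which the Killing form is nondegenerate. Hence $\nabla\psi(v)=\sum_ic_i\nabla\psi_i(v)$ is zero, and all $c_i$ vanish. This is a contradiction. ∎

In particular $\dim A=2\dim Z=2r\dim\Gamma'$.

### Step 4. The basis

By (F1) and (1), $\delta\iota(x)P_i=\theta(x)P_i-\iota(x)\delta P_i=0$. Thus $f_i\in Z$, and (2) gives $\delta u_i=f_i$.

Consider the $\Gamma$-linear map
$$\varepsilon:A\to\Gamma_+,\qquad\sum_a\beta_a\otimes x_a\longmapsto\sum_ax_a\wedge\beta_a.$$
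It sends $Z\Gamma'_+$ into $\Gamma_+^2$. It sends $f_i$ to $P_i$, because $\sum_ax_a\wedge\iota(x_a)$ is multiplication by the degree.

The $P_i$ are linearly independent modulo $\Gamma_+^2$, so the $f_i$ are linearly independent in $Z/Z\Gamma'_+$. This space has dimension $r$ by Lemma 3, so the $f_i$ span it. Since $\Gamma'_+$ is nilpotent, the $f_i$ generate $Z$ over $\Gamma'$.

Now let $\phi\in A$. Write $\delta\phi=\sum_if_i\gamma_i$ with $\gamma_i\in\Gamma'$. Then $\phi-\sum_iu_i\gamma_i$ lies in $Z$. So the $2r$ elements $f_i,u_i$ generate $A$ over $\Gamma'$. As $\dim A=2r\dim\Gamma'$, they form a basis. This proves the Theorem. ∎

## 4. The little adjoint representation

This section is not needed for the Theorem. Let $V$ be the irreducible module whose highest weight is the highest short root, and let $\ell=\dim V_0$. It was proved in [DMPP], with a type-by-type check, that $(\Lambda\otimes V)^{\mathfrak g}$ is free of rank $2\ell$ over $\Gamma'$. Our argument gives this uniformly.

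We use one further classical result [K1, §5]. There are homogeneous elements $F_1,\dots,F_\ell\in(S_+\otimes V)^{\mathfrak g}$ whose values at any regular point of $\mathfrak h$ form a basis of $V_0$. Their degrees are at most the height of the highest weight of $V$. That weight is a root, so $\deg F_i\le h-1=m_r$.

**Corollary.** *The elements $G_i=(s\otimes1)F_i$ and $\partial G_i$, for $1\le i\le\ell$, form a basis of $(\Lambda\otimes V)^{\mathfrak g}$ over $\Gamma'$.*

*Proof.* The module $V$ is self-dual, and its invariant form $\langle\,,\rangle$ is nondegenerate on $V_0$. Repeat the independence argument of Lemma 3 with $F_i$ in place of $\nabla\psi_i$ and with $\chi_j=\langle\sum_ic_iF_i,F_j\rangle$. Again $\deg\chi_j\le2m_r$, so the $G_i$ are independent over $\Gamma'$.

We have $\delta G_i=0$. Also $\delta\partial G_i$ is a nonzero multiple of $G_i$, since the Casimir operator is a nonzero scalar on $V$. Applying $\delta$ to a relation among the $G_i$ and $\partial G_i$ shows that the coefficients of the $\partial G_i$ vanish, and then so do the others. By Lemma 1, these $2\ell$ independent elements form a basis. ∎
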